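\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\g}{\mathfrak g}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Non-cyclic systems, conservation laws and integrability]{Non-cyclic systems of hydrodynamic type, conservation laws and integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

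\begin{abstract}
Arsie and Lorenzoni proved that an analytic F-system $u_t=X\circ u_x$ with $X$ cyclic is conservative if and only if its natural connection satisfies a curvature condition, and that it is then solvable by the generalised hodograph method. We extend both statements to analytic systems $u_t=A(u)u_x$ of arbitrary Jordan type, near any point where the centraliser of $A$ has locally constant dimension. The F-manifold is replaced by an algebraic condition on the Nijenhuis torsion of $A$. The resulting integrable systems are exactly those with the largest number of conservation laws that their Jordan type allows, and their non-characteristic Cauchy problem reduces to two linear problems and a hodograph formula. For F-systems we determine how far cyclicity can be dropped. Conservativity is equivalent to the curvature condition for all F-systems of a given Jordan type if and only if either every eigenvalue is non-derogatory or semisimple, or the minimal polynomial has degree at most two.
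\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}
Let $A$ be an operator field, that is a $(1,1)$-tensor field, on an $n$-dimensional manifold $M$, and consider the system of hydrodynamic type
\begin{equation}\label{sys}
u_t=A(u)u_x .
\end{equation}
A function $h$ on $M$ is a \emph{density} of a conservation law if $A^*dh$ is closed. The system is \emph{locally conservative} if it has $n$ local densities with independent differentials.

For strictly hyperbolic systems in Riemann invariants, Tsarev \cite{Ts} identified the condition under which \eqref{sys} can be solved by the generalised hodograph method. S\'evennec \cite{Se} showed that this semi-Hamiltonian condition holds exactly when the system is conservative. Thus, for such systems, $n$ conservation laws force infinitely many. In the theory of hyperbolic equations these systems are called rich \cite{Serre}.

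\subsection{The cyclic case}
Systems with Jordan blocks have been studied through the F-manifolds $(M,\circ,e)$ of Hertling and Manin \cite{HM}; see \cite{LPR,LPVG}. An \emph{F-system} is a system \eqref{sys} with $A=X\circ$ for a vector field $X$. Its Haantjes tensor vanishes \cite{LPR}.

Arsie and Lorenzoni \cite{AL} treat F-systems for which $X$ is \emph{cyclic}, meaning that $e,X,\dots,X^{\circ(n-1)}$ is a frame. Such a system has a unique torsionless connection with $\nabla e=0$ and $d_\nabla A=0$. They call the system integrable if the curvature of this connection satisfies
\begin{equation}\label{ALcurv}
R(U,V)(W\circ Z)+R(V,W)(U\circ Z)+R(W,U)(V\circ Z)=0 .
\end{equation}
They prove that an analytic cyclic F-system is integrable if and only if it is locally conservative \cite[Theorem 6.4]{AL}, and that the hodograph method then solves every non-characteristic analytic Cauchy problem \cite[Theorem 4.6]{AL}.

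Later work has explained the role of the F-manifold when $A$ has a cyclic vector, that is, when $A$ is $\mathfrak{gl}$-regular. Near points where the Jordan type is locally constant, such an operator with zero Haantjes tensor defines an F-system \cite{BKM1,AL2}. Moreover, $n$ independent commuting symmetries force the Haantjes tensor to vanish \cite{AL2}.

Less is known without a cyclic vector. For Nijenhuis operators, the existence of conservation laws was studied by Osborn \cite{Os} and by Grifone and Mehdi \cite{GM}. In \cite{BKM2}, conservation laws are constructed from a Frobenius algebra of commuting symmetries. Bolsinov, Konyaev and Matveev \cite[Problem 61]{BKM3} ask for an extension of the cyclic theory to the non-cyclic case, and for conditions under which \eqref{sys} reduces to linear equations and the hodograph method.

\subsection{Beyond the cyclic case. Main results}
At a point of $M$, let $m_1\ge\dots\ge m_r\geq1$ be the degrees of the invariant factors of $A$. Then $m:=m_1$ is the degree of the minimal polynomial, and
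\[
c=\sum_{j=1}^r(2j-1)m_j
\]
is the dimension of the centraliser of $A$. We work near a point $p$ where $c$ is locally constant. Such points form an open dense set, and eigenvalues are allowed to collide at them. In the cyclic case $r=1$ and $c=n$ everywhere.

Let $N$ be the Nijenhuis torsion of $A$,
\[
N(U,V)=[AU,AV]-A[AU,V]-A[U,AV]+A^2[U,V].
\]
For a one-form $\alpha$ and an operator field $K$, put $(\alpha\wedge K)(U,V)=\alpha(U)KV-\alpha(V)KU$.

\begin{definition}\label{def:int}
The operator field $A$ has \emph{polynomial torsion} if $N=\sum_{k=0}^{n-1}\alpha_k\wedge A^k$ for some local one-forms $\alpha_k$. A torsionless connection $\nabla$ is \emph{adapted} if $d_\nabla A=0$. The system \eqref{sys} is \emph{integrable} if $A$ has polynomial torsion and some adapted connection satisfies
\begin{equation}\label{curv}
R(U,V)A^kW+R(V,W)A^kU+R(W,U)A^kV=0\qquad\text{for all }k\ge0 .
\end{equation}
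\end{definition}

For a cyclic F-system this agrees with the definition of \cite{AL}. Indeed, the torsion is then polynomial (Lemma \ref{lem:tame}), the choice of adapted connection is irrelevant (Proposition \ref{prop:curv}), and \eqref{curv} is \eqref{ALcurv} because the powers of $X$ span $TM$. Our first two theorems justify the definition in general.

\begin{theorem}\label{thm:main}
Let $A$ be analytic, with $c$ constant near $p$. The following conditions on the germ of \eqref{sys} at $p$ are equivalent.
\begin{enumerate}
\item[(a)] The system is integrable.
\item[(b)] The system is locally conservative and $A$ has polynomial torsion.
\item[(c)] There are $(3n+c)/2$ densities whose differentials have linearly independent $1$-jets at $p$.
\end{enumerate}
No system has more than $(3n+c)/2$ such densities. If these conditions hold, every adapted connection satisfies \eqref{curv}, and the densities modulo constants are parametrised by $m_1$ analytic functions of one variable, $m_2$ of two variables, \dots, $m_r$ of $r$ variables.
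\end{theorem}

Call $v\in T_pM$ \emph{non-characteristic} if $v,Av,\dots,A^{m-1}v$ are independent. A generic vector has this property. For a cyclic F-system it means that $v$ is invertible for the product, which is the condition used in \cite{AL}.

\begin{theorem}\label{thm:hod}
Let \eqref{sys} be analytic and integrable near $p$, with $c$ constant. Let $u(x,t_0)=\varphi(x)$ be an analytic initial datum such that $\varphi(x_0)=p$ and $\varphi'(x_0)$ is non-characteristic. Then the following hold near $p$.
\begin{enumerate}
\item[(i)] There is a density $h$ such that $dh$ vanishes along $\varphi$ and the Hessian of $h$ at $p$ has rank $n-m$.
\item[(ii)] For any such $h$, the critical set $\Sigma=\{dh=0\}$ is an $m$-dimensional submanifold with $A(T\Sigma)\subset T\Sigma$. The restriction $A_\Sigma$ has a cyclic vector and defines an integrable system.
\item[(iii)] On $\Sigma$ there is a unique operator field $K$, polynomial in $A_\Sigma$, such that $d_\nabla K=0$ for the connections adapted to $A_\Sigma$ and $K(\varphi(x))=x\,\Id+t_0A_\Sigma(\varphi(x))$. The analytic solution of the Cauchy problem is determined implicitly by
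\begin{equation}\label{hod}
K(u)=x\,\Id+tA_\Sigma(u),\qquad u\in\Sigma .
\end{equation}
\end{enumerate}
\end{theorem}

Both $h$ and $K$ are found by solving linear equations. So Definition \ref{def:int} supplies, for every Jordan type, conditions of the kind requested in \cite[Problem 61]{BKM3}. In the cyclic case $\Sigma$ is a neighbourhood of $p$ in $M$. In general the first step is needed (Example \ref{ex:diag}).

Finally, we ask when the Hertling--Manin condition alone is enough. Recall that the Segre characteristic lists the sizes of the Jordan blocks of each complex eigenvalue. A point is \emph{algebraically generic} if the Segre characteristic is constant near it; these points form an open dense set. We call a Segre characteristic \emph{tame} if at least one of the following holds, and \emph{wild} otherwise:
\begin{enumerate}
\item[(T1)] each eigenvalue has either a single Jordan block or only blocks of size one;
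\item[(T2)] the minimal polynomial has degree at most two.
\end{enumerate}

\begin{theorem}\label{thm:F}
{\rm(i)} Let \eqref{sys} be an analytic F-system, or more generally an analytic system with zero Haantjes tensor. Suppose that near $p$ the dimension $c$ is constant and the Segre characteristic is tame at the algebraically generic points. Then the system is locally conservative if and only if it has an adapted connection satisfying \eqref{curv}. In that case it is integrable.

{\rm(ii)} For every wild Segre characteristic there are two analytic F-systems having that characteristic at all points, with the following properties. The first has an adapted connection satisfying $\nabla e=0$ and \eqref{curv}, but is not locally conservative. The second is conservative but not integrable, and some non-characteristic curves lie in no $A$-invariant submanifold of dimension $m$.
\end{theorem}

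Cyclic F-systems satisfy (T1), so part (i) contains the analytic equivalence of \cite{AL}. The constancy of $c$ cannot be omitted from Theorem \ref{thm:main} or Theorem \ref{thm:F}(i), even for F-systems with $A^2=0$ (Example \ref{ex:sing}).

\medskip
\noindent\textbf{Notation.} All objects are local and analytic over $\K=\mathbb R$ or $\mathbb C$. We write $\cA$ for the sheaf of polynomials in $A$ whose coefficients are functions. Let $b$ be a scalar or vector-valued bilinear form, $K$ an operator field and $T$ a vector-valued two-form. We put
\begin{gather*}
(b\wedge K)(U,V)=b(U,KV)-b(V,KU),\qquad (b\wedge T)(U,V,W)=\sum_{\rm cyc}b(U,T(V,W)),\\
(R\wedge K)(U,V,W)=\sum_{\rm cyc}R(U,V)KW .
\end{gather*}
For a one-form $\omega$ and a vector-valued form $T$ of degree one or two, $T^*\omega$ is the scalar form $\omega(T)$. If $\nabla$ is torsionless and $S$ is a symmetric vector-valued bilinear form, we have the standard identities
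\begin{equation}\label{basic}
d(T^*\omega)=\nabla\omega\wedge T+\omega(d_\nabla T),\qquad d_{\nabla+S}T=d_\nabla T+S\wedge T,\qquad d_\nabla d_\nabla K=R\wedge K .
\end{equation}
On bilinear maps we use the commuting operations
\[
(\lambda T)(U,V)=A\,T(U,V),\quad(\mu T)(U,V)=T(AU,V),\quad(\nu T)(U,V)=T(U,AV).
\]
The Haantjes tensor is $(\lambda-\mu)(\lambda-\nu)N$. The definition of $N$ gives, for every function $h$,
\begin{equation}\label{Ndh}
N^*dh=(\mu+\nu)\,d(A^*dh)-d\bigl((A^2)^*dh\bigr).
\end{equation}
In particular, $N^*dh$ is closed when $h$ is a density.

\section{Operator fields without a cyclic vector}

\subsection{Balanced forms}
Let $A$ be an endomorphism of an $n$-dimensional vector space $E$. Fix a decomposition
\begin{equation}\label{dec}
E=E_1\oplus\dots\oplus E_r,\qquad E_j=\K[A]v_j,\qquad\dim E_j=m_j,
\end{equation}
in which the minimal polynomial of $v_{j+1}$ divides that of $v_j$. Write $E_{\ge i}=\bigoplus_{j\ge i}E_j$ and $d_j=m_1+\dots+m_j$, with $d_0=0$ and $d_j=n$ for $j\ge r$.

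A bilinear form $b$ is \emph{balanced} if it is symmetric and $b(Av,w)=b(v,Aw)$. Equivalently, $b\wedge K=0$ for all $K\in\K[A]$. Let $\g$ be the space of balanced scalar forms.

\begin{lemma}\label{lem:bal}
The map $b\mapsto\bigl(b(v_i,\cdot)|_{E_j}\bigr)_{i\le j}$ is an isomorphism from $\g$ onto $\bigoplus_{i\le j}E_j^*$. Hence
\begin{equation}\label{dimg}
\dim\g=\sum_{j=1}^rjm_j=\sum_{j=0}^{n-1}(n-d_j)=\frac{n+c}2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau_{ij}\in E_j^*$ be given for $i\le j$. A balanced form with these data must satisfy
\[
b(Kv_i,y)=b(y,Kv_i)=\tau_{ij}(Ky),\qquad K\in\K[A],\ y\in E_j .
\]
This formula is unambiguous, because $Kv_i=0$ implies $KE_j=0$ for $j\ge i$. It defines a balanced form.
\end{proof}

For a linear map $\alpha:E\to\K[A]$, put $\hat\alpha(v,w)=\alpha(v)w-\alpha(w)v$. These are exactly the two-forms $\sum_k\alpha_k\wedge A^k$. The next lemma characterises them in terms of $\g$.

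\begin{lemma}\label{lem:exact}
Let $T\in\Lambda^2E^*\otimes E$. Then $T=\hat\alpha$ for some $\alpha$ if and only if $b\wedge T=0$ for all $b\in\g$.
\end{lemma}

\begin{proof}
In $(b\wedge\hat\alpha)(u,v,w)$, the terms containing $\alpha(v)$ are $b(u,\alpha(v)w)-b(w,\alpha(v)u)=0$. The other terms cancel in the same way.

For the converse, let $v\cdot w\in\g^*$ be the functional $b\mapsto b(v,w)$. This product is symmetric, and $(Kv)\cdot w=v\cdot(Kw)$ for $K\in\K[A]$. By Lemma \ref{lem:bal},
\begin{equation}\label{dual}
\g^*=\bigoplus_iv_i\cdot E_{\ge i},\qquad\text{and } y\mapsto v_i\cdot y\text{ is injective on }E_{\ge i}.
\end{equation}
The product of two elements of $E_{\ge2}$ lies in the sum of the summands with $i\ge2$.

The map $K\mapsto Kv_1$ identifies $\K[A]$ with $E_1$. So each vector has a unique expression $v=\pi(v)v_1+v'$ with $\pi(v)\in\K[A]$ and $v'\in E_{\ge2}$. Put $L(v)=T(v,v_1)$. After subtracting $\hat\alpha$ with $\alpha=\pi L$, we may assume that $L$ takes values in $E_{\ge2}$. The hypothesis, evaluated on $(v_1,v,w)$, reads
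\begin{equation}\label{v1T}
v_1\cdot T(v,w)=w\cdot L(v)-v\cdot L(w).
\end{equation}

We claim that there is $K\in\K[A]$ with $L(w)=Kw'$ for all $w$. This is clear if $r=1$, so let $r\geq2$. Discarding the summand $i=1$ of \eqref{dual} in \eqref{v1T} gives $w'\cdot L(v)=v'\cdot L(w)$. Write $L(v_2)=Kv_2+y$ with $y\in E_{\ge3}$, and take $v=v_2$. Then
\[
v_2\cdot\bigl(L(w)-Kw'\bigr)=w'\cdot y .
\]
If $r=2$, then $y=0$. If $r\ge3$, take $w=v_3$. The two sides then lie in different summands of \eqref{dual}, so again $y=0$. The claim now follows from the injectivity in \eqref{dual}.

For $\beta=-K\pi$ we have $\hat\beta(w,v_1)=Kw'$. After subtracting $\hat\beta$ we therefore have $L=0$. Then \eqref{v1T} and \eqref{dual} give $T=0$.
\end{proof}

\subsection{Constant dimension of the centraliser}
We return to an operator field $A$.

\begin{lemma}\label{lem:bundle}
Suppose that $c$ is constant near $p$. Then, near $p$:
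\begin{enumerate}
\item[(i)] the $m_j$ are constant and the spaces $\g_q$ form a vector bundle $\g$;
\item[(ii)] there are vector fields $v_1,\dots,v_r$ giving a decomposition \eqref{dec} of every tangent space, and $v_1(p)$ may be any non-characteristic vector;
\item[(iii)] $A$ has polynomial torsion if and only if $b\wedge N_q=0$ for all $b\in\g_q$ and all $q$ in a dense set.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The number $d_j$ is the largest dimension of an invariant subspace generated by $j$ vectors, so it is lower semicontinuous. By \eqref{dimg}, the sum $d_0+\dots+d_{n-1}$ is constant. Hence each $d_j$ is locally constant. The family $\g$ is the kernel of a bundle map and has constant dimension.

(ii) Extend a non-characteristic vector to a field $v_1$. The fields $A^kv_1$, $k<m$, span an invariant subbundle $E_1$. Choose a one-form $\xi$ with $\xi(A^kv_1)=\delta_{k,m-1}$ for $k<m$. The matrix $\xi(A^{k+l}v_1)$, $0\le k,l<m$, is anti-triangular and invertible. So the common kernel of the forms $(A^k)^*\xi$, $k<m$, is a complement to $E_1$. It is invariant, since the minimal polynomial has degree $m$. The invariant factors of $A$ on it are those on $TM$ with the first one removed. Repeat the construction on this subbundle.

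(iii) By Lemma \ref{lem:exact}, the sequence of bundle maps
\[
(T^*M)^{\oplus n}\longrightarrow\Lambda^2T^*M\otimes TM\longrightarrow\g^*\otimes\Lambda^3T^*M,
\]
given by $(\alpha_k)\mapsto\sum\alpha_k\wedge A^k$ and $T\mapsto(b\mapsto b\wedge T)$, is exact on every fibre. The two ranks are lower semicontinuous and have constant sum, so they are locally constant. If the second map kills $N$ on a dense set, it does so everywhere, and $N$ lifts to a section of the first bundle. The converse is immediate.
\end{proof}

\section{Adapted connections}

Suppose that $c$ is constant. The map $S\mapsto S\wedge A$ from $S^2T^*M$ to $\Lambda^2T^*M$ has kernel $\g$, so its cokernel $Q$ is a bundle of rank $(c-n)/2$. By \eqref{basic}, the class of $d_\nabla A$ in $Q\otimes TM$ is the same for all torsionless connections, and it vanishes if and only if an adapted connection exists. Two adapted connections differ by a balanced vector-valued form. In the cyclic case $Q=0$, as was observed in \cite{AL,AL2}.

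\begin{lemma}\label{lem:powers}
Let $\nabla$ be adapted and put $B(U,V)=(\nabla_UA)V$. Then $B$ is symmetric and
\begin{equation}\label{NB}
N=(\mu-\nu)B=-d_\nabla(A^2).
\end{equation}
If $A$ has polynomial torsion, then every $d_\nabla(A^k)$ has the form $\sum_l\beta_{kl}\wedge A^l$.
\end{lemma}

\begin{proof}
The symmetry of $B$ is the equation $d_\nabla A=0$. Since $\nabla$ is torsionless,
\[
N(U,V)=B(AU,V)-B(AV,U)-A\bigl(B(U,V)-B(V,U)\bigr),
\]
which gives $N=(\mu-\nu)B$. Let $s_k$ denote the complete symmetric polynomial of degree $k$. By the Leibniz rule, $(\nabla_UA^k)V=(s_{k-1}(\lambda,\nu)B)(U,V)$. Hence, for $k\ge2$,
\[
d_\nabla(A^k)=\bigl(s_{k-1}(\lambda,\nu)-s_{k-1}(\lambda,\mu)\bigr)B=-s_{k-2}(\lambda,\mu,\nu)N .
\]
The case $k=2$ completes \eqref{NB}. Finally, $s_{k-2}(\lambda,\mu,\nu)$ is a polynomial in $\lambda$, $\mu+\nu$ and $\mu\nu$. For $K\in\cA$, these three operations send $\alpha\wedge K$ to
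\[
\alpha\wedge AK,\qquad A^*\alpha\wedge K+\alpha\wedge AK,\qquad A^*\alpha\wedge AK,
\]
respectively. This proves the last assertion.
\end{proof}

\begin{proposition}\label{prop:curv}
An adapted connection satisfies \eqref{curv} if and only if $d_\nabla N=0$. If $A$ has polynomial torsion, the tensor $d_\nabla N$ is the same for all adapted connections.
\end{proposition}

\begin{proof}
Condition \eqref{curv} says that $R\wedge A^k=0$ for all $k$. For $k=0$ this is the Bianchi identity, and for $k=1$ it follows from $d_\nabla d_\nabla A=0$. For $k=2$, \eqref{NB} gives $R\wedge A^2=-d_\nabla N$.

Let $x_1,x_2,x_3$ be the commuting operations that insert $A$ into the three arguments of a trilinear map. Let $\rho_1,\rho_2,\rho_3$ be the maps sending $(U,V,W)$ to $R(V,W)U$, $R(W,U)V$ and $R(U,V)W$. Then $R\wedge A^k=\sum_ix_i^k\rho_i$. This sequence satisfies the third-order linear recurrence with characteristic polynomial $\prod_i(t-x_i)$. So it vanishes identically if its first three terms vanish.

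If $\nabla$ and $\nabla+S$ are adapted, the components of $S$ are balanced. For polynomial torsion, \eqref{basic} and Lemma \ref{lem:exact} give $d_{\nabla+S}N-d_\nabla N=S\wedge N=0$.
\end{proof}

Thus, where $c$ is constant, integrability is the successive vanishing of three tensors: the class of $d_\nabla A$ in $Q\otimes TM$, the map $b\mapsto b\wedge N$ on $\g$, and $d_\nabla N$. They are computed by differentiation and linear algebra alone. For a tensorial criterion in the strictly hyperbolic case, see \cite{PSS}.

\section{Cartan--K\"ahler study of the conservation laws}

If $\nabla$ is adapted, \eqref{basic} shows that a one-form $\omega$ is locally the differential of a density if and only if $\nabla\omega$ is balanced. We regard this as an exterior differential system on $T^*M$. For earlier uses of formal integrability and of the cotangent bundle, in the case $N=0$, see \cite{Os,GM,Tu}.

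We need two results from \cite[Chapter III, Theorems 1.11 and 2.2]{BCG}. They hold, with the same proofs, in the holomorphic category. Consider an analytic differential ideal with no non-zero forms of degree zero, and let $F^\perp$ denote the polar space of an integral element $F$.
\begin{itemize}
\item \emph{Cartan's test.} Let $F_0\subset\dots\subset F_n$ be integral elements with $\dim F_j=j$. Suppose that the $n$-dimensional integral elements near $F_n$ form a submanifold of the Grassmann bundle of codimension $\sum_{j<n}\operatorname{codim}F_j^\perp$. Then $F_0,\dots,F_{n-1}$ are regular.
\item \emph{The Cartan--K\"ahler theorem.} Let $\cP$ be a germ of a $(j-1)$-dimensional integral manifold with regular tangent space $F$. Let $\cR\supset\cP$ be a germ of a submanifold whose tangent space is transverse to $F^\perp$ and meets it in dimension $j$. Then there is a unique germ of a $j$-dimensional integral manifold containing $\cP$ and contained in $\cR$.
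\end{itemize}

\subsection{The Cauchy problem for densities}
Suppose that $c$ is constant near $p$, and take $v_j$ and $E_j$ as in Lemma \ref{lem:bundle}. Choose coordinates $z^1,\dots,z^n$ centred at $p$ such that $\partial_j=v_j$ at $p$ for $j\le r$. Put $M_j=\{z^{j+1}=\dots=z^n=0\}$.

\begin{theorem}\label{thm:CK}
Suppose that \eqref{sys} is integrable. For $j=1,\dots,r$, let $\sigma_j$ be a section of $E_j^*$ along $M_j$. There is a unique germ of a density $h$ with $h(p)=0$ and
\begin{equation}\label{data}
dh|_{E_j}=\sigma_j\quad\text{along }M_j,\qquad j=1,\dots,r .
\end{equation}
Moreover, for an adapted connection $\nabla$, every element of $T_p^*M\oplus\g_p$ is the value at $p$ of $(dh,\nabla dh)$ for some density $h$.
\end{theorem}

\begin{proof}
\emph{Part 1: the differential ideal.}
Fix an adapted connection. It satisfies \eqref{curv} by Proposition \ref{prop:curv}. Pull back the bundles $TM$ and $T^*M$, the connection and all forms to the total space $T^*M$. Let $\vartheta$ be the tautological covector and $D\vartheta$ its covariant differential. We write a tangent vector to $T^*M$ as $(U,\eta)$, where $U$ is its projection and $\eta$ is the value of $D\vartheta$ on it. Define the two-forms $\Omega_k=\langle D\vartheta\wedge A^k\rangle$, that is,
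\[
\Omega_k\bigl((U,\eta),(V,\zeta)\bigr)=\eta(A^kV)-\zeta(A^kU).
\]
The pullback of $\Omega_k$ by a one-form $\omega$ is $\nabla\omega\wedge A^k$. So the graphs on which all $\Omega_k$ vanish are the graphs of differentials of densities. By \eqref{curv} and Lemma \ref{lem:powers},
\[
d\Omega_k=-\langle\vartheta,R\wedge A^k\rangle-\langle D\vartheta\wedge d_\nabla(A^k)\rangle=\sum_l\beta_{kl}\wedge\Omega_l .
\]
Hence the algebraic ideal generated by the $\Omega_k$ is a differential ideal.

\smallskip
\emph{Part 2: Cartan's test.}
The $n$-dimensional integral elements transverse to the fibres are the spaces $\{(U,b(U,\cdot))\}$ with $b\in\g$. By \eqref{dimg}, they form a submanifold of the Grassmann bundle of codimension
\[
n^2-\dim\g_p=d_0+\dots+d_{n-1}.
\]
Fix $\xi\in T_p^*M$ and $b\in\g_p$. Let $F_j$ be spanned by the vectors $(\partial_i,b(\partial_i,\cdot))$ at $\xi$, $i\le j$. We have
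\[
\Omega_k\bigl((\partial_i,b(\partial_i,\cdot)),(U,\eta)\bigr)=\bigl(b(U,\cdot)-\eta\bigr)(A^k\partial_i).
\]
With the convention $E_j=0$ for $j>r$, it follows that
\begin{equation}\label{polar}
F_j^\perp=\{(U,\eta):\ \eta=b(U,\cdot)\text{ on }E_1\oplus\dots\oplus E_j\}.
\end{equation}
This space has codimension $d_j$. So $F_0,\dots,F_{n-1}$ are regular.

\smallskip
\emph{Part 3: existence and uniqueness.}
For $1\le j\le n$, put
\[
\cR_j=\{\zeta\in T_q^*M:\ q\in M_j,\ \zeta|_{E_k}=\sigma_k(q)\text{ for }j\le k\le r\}.
\]
These submanifolds increase with $j$, and $\dim\cR_j=j+d_{j-1}$. Let $\xi$ be the point of $\cR_1$ over $p$. For $i\le k\le r$ and a section $Y$ of $E_k$, the value at $p$ of
\[
\tau_{ik}(Y)=\partial_i\bigl(\sigma_k(Y)\bigr)-\xi(\nabla_{\partial_i}Y)
\]
depends only on $Y(p)$. For $i\le j$, the vector $(\partial_i,\eta)$ is tangent to $\cR_j$ at $\xi$ exactly when $\eta|_{E_k}=\tau_{ik}$ for $j\le k\le r$. By Lemma \ref{lem:bal}, there is a unique $b\in\g_p$ with $b(v_i,\cdot)|_{E_k}=\tau_{ik}$ for all $i\le k\leq r$. For this $b$ we have $F_j\subset T_\xi\cR_j$ for all $j$.

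The space $T_\xi\cR_j$ contains the vertical vectors $(0,\eta)$ with $\eta|_{E_{\ge j}}=0$. By \eqref{polar}, these form a complement to $F_{j-1}^\perp$. So $T_\xi\cR_j$ is transverse to $F_{j-1}^\perp$. The intersection has dimension $j$ and therefore equals $F_j$. Starting from $\cP_0=\{\xi\}$, the Cartan--K\"ahler theorem gives unique germs of integral manifolds $\cP_j$ with
\[
\cP_{j-1}\subset\cP_j\subset\cR_j,\qquad T_\xi\cP_j=F_j .
\]
The last of them is the graph of $dh$ for a density $h$. Its part over $M_j$ is $\cP_j$, so \eqref{data} holds.

Conversely, if a density satisfies \eqref{data}, the graph of its differential over $M_j$ is an integral manifold inside $\cR_j$. It equals $\cP_j$ by induction on $j$, which proves uniqueness.

Finally, $(dh,\nabla dh)=(\xi,b)$ at $p$. To obtain a prescribed pair $(\xi,b)$, take for $\sigma_j$ the restrictions of any one-form $\omega$ with $(\omega,\nabla\omega)=(\xi,b)$ at $p$.
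\end{proof}

\subsection{Conservative systems and integrable systems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $J_q$ be the space of $1$-jets at $q$ of differentials of densities. If a density has a critical point at $q$, its Hessian there is balanced, by \eqref{basic}. So the kernel of $J_q\to T_q^*M$ is contained in $\g_q$, and
\begin{equation}\label{bound}
\dim J_q\le n+\dim\g_q=\frac{3n+c}2 .
\end{equation}

(a)$\Rightarrow$(c). This is the last assertion of Theorem \ref{thm:CK}.

(c)$\Rightarrow$(b). The given jets remain independent at all $q$ near $p$, so equality holds in \eqref{bound} at these points. Hence $J_q\to T_q^*M$ is onto, and the system is conservative. Also, every $b\in\g_q$ is the Hessian of a density $h$ with $dh(q)=0$. By \eqref{Ndh} and \eqref{basic},
\[
0=d(N^*dh)|_q=b\wedge N_q .
\]
So $A$ has polynomial torsion, by Lemma \ref{lem:bundle}(iii).

(b)$\Rightarrow$(a). Use $n$ independent densities as coordinates. The flat connection of these coordinates is adapted, by \eqref{basic}, and satisfies \eqref{curv}.

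The remaining assertions follow from Proposition \ref{prop:curv} and Theorem \ref{thm:CK}.
\end{proof}

\begin{remark}
The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) also hold in the smooth category. Condition (c), with $c=c(p)$, itself forces $c$ to be constant near $p$, by \eqref{bound} and the upper semicontinuity of $c$. So Theorem \ref{thm:main} describes all analytic germs that attain the bound \eqref{bound}.
\end{remark}

The generalisation of Novikov's conjecture proved in \cite[Section 5]{AL} extends as well.

\begin{corollary}\label{cor:ham}
Let $A$ have polynomial torsion. Suppose that $A$ is self-adjoint for a metric $g$ whose Levi-Civita connection is adapted and has curvature
\[
R(U,V)Z=\sum_a\pm\bigl(g(W_aV,Z)W_aU-g(W_aU,Z)W_aV\bigr),
\]
where the operators $W_a$ are self-adjoint and commute with $A$. Then \eqref{sys} is integrable.
\end{corollary}

\begin{proof}
The forms $g(W_a\,\cdot,A^k\,\cdot)$ are symmetric, so the terms of $R\wedge A^k$ cancel in pairs.
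\end{proof}

Such a metric exists when \eqref{sys} is Hamiltonian for a local or non-local operator of hydrodynamic type with an admissible density. See \cite[Section 5.2]{AL}, where the proof that $[A,W_a]=0$ does not use cyclicity.

\section{The hodograph method}

\begin{proof}[Proof of Theorem \ref{thm:hod}]
Let $C$ be the initial curve. Apply Lemma \ref{lem:bundle} with $v_1(p)=\varphi'(x_0)$, and choose the coordinates of Theorem \ref{thm:CK} so that $M_1=C$.

\smallskip
\emph{Part 1: the density.}
Define $\xi_j\in E_j^*$ by $\xi_j(A^kv_j)=\delta_{k,m_j-1}$ for $k<m_j$. Apply Theorem \ref{thm:CK} with $\sigma_1=0$ and $\sigma_j=z^j\xi_j$ for $j\ge2$. All these data vanish along $C$, so $dh$ does too. The Hessian $b$ of $h$ at $p$ corresponds to $\tau_{jj}=\xi_j$ for $j\ge2$, with all other $\tau_{ik}$ equal to zero. Hence $b$ is block diagonal and vanishes on $E_1$. On $E_j$, $j\ge2$, it has the invertible matrix $\xi_j(A^{k+l}v_j)$. This proves (i).

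\smallskip
\emph{Part 2: the critical set.}
Let $h$ be any density as in (i). Put $\omega=dh$, $\cH=\nabla\omega$ for an adapted connection, and $E'=E_{\ge2}$. The form $\cH$ is balanced, so its kernel is $A$-invariant. At $p$ the kernel contains $v_1$ and has dimension $m$, so it is $E_1$. Hence $\cH$ is non-degenerate on $E'$ near $p$, and
\[
\Sigma'=\{q:\ \omega_q|_{E'}=0\}
\]
is an $m$-dimensional submanifold containing $C$, with $T_p\Sigma'=E_1$. We show that all components of $\omega$ vanish on $\Sigma'$.

Let $\mathcal J$ be the ideal that these components generate in the ring of germs of functions on $\Sigma'$. Write $\equiv$ for congruence modulo $\mathcal J$. Differentiating $\omega(Y)=0$ along $\Sigma'$ gives
\[
\cH(U,Y)\equiv0\qquad\text{for $U$ tangent to $\Sigma'$ and $Y$ a section of $E'$.}
\]
Extend $\varphi'$ to a vector field $T$ on $\Sigma'$. Write $A^kT=T_k+Y_k$, with $T_k$ tangent to $\Sigma'$ and $Y_k$ in $E'$. Since $E'$ is invariant, every section $Y$ of $E'$ satisfies
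\[
\cH(Y_k,Y)=\cH(T,A^kY)-\cH(T_k,Y)\equiv0 .
\]
By non-degeneracy $Y_k\equiv0$, and so
\begin{equation}\label{propag}
\nabla_{T_k}\omega\equiv\cH(A^kT,\cdot)=(A^k)^*\nabla_T\omega .
\end{equation}

The fields $T_0,\dots,T_{m-1}$ form a frame of $\Sigma'$ near $p$. Let $\mathcal I$ be the ideal of $C$ in $\Sigma'$, so that $\mathcal J\subset\mathcal I$. Suppose that $\mathcal J\subset\mathcal I^s$ for some $s\ge1$. As $T$ is tangent to $C$, the components of $\nabla_T\omega$ lie in $\mathcal I^s$. By \eqref{propag}, so do all first derivatives along $\Sigma'$ of the components of $\omega$. Hence $\mathcal J\subset\mathcal I^{s+1}$. By analyticity $\mathcal J=0$, that is, $\Sigma=\Sigma'$.

Along $\Sigma$ we have $T\Sigma\subset\ker\cH$ and $\operatorname{rank}\cH\ge n-m$. So $T\Sigma=\ker\cH$ is invariant. The vector $v_1(p)$ is cyclic for $A_\Sigma$. Densities of $A$ restrict to densities of $A_\Sigma$, and $N$ restricts to the torsion of $A_\Sigma$. Thus $A_\Sigma$ satisfies condition (b) of Theorem \ref{thm:main}. This proves (ii).

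\smallskip
\emph{Part 3: the symmetry.}
From now on we work on $\Sigma$ and write $A$ for $A_\Sigma$. We follow the scheme of \cite[Section 4]{AL}. Since no F-manifold is given, we deduce the compatibility conditions from Theorem \ref{thm:CK}.

Choose densities $w^1,\dots,w^m$ as coordinates, and write all tensors as matrices in the frame $\partial/\partial w^i$. Then $A=\partial f/\partial w$ for a vector function $f$. For $K\in\cA$, the form $d_\nabla K$ does not depend on the adapted connection. Using the flat one, we see that it vanishes if and only if $K=\partial g/\partial w$ for a vector function $g$.

Choose further coordinates $s^1,\dots,s^m$ in which $C$ is the first axis, and put $\partial_a=\partial/\partial s^a$. There are unique $P_a\in\cA$ with $\partial/\partial s^a=P_a(\partial/\partial s^1)$ as vector fields, and they form a basis of $\cA$. An operator $K$ belongs to $\cA$ if and only if $K(\partial/\partial s^a)=P_aK(\partial/\partial s^1)$ for all $a$. So we must solve
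\begin{equation}\label{Da}
D_ag:=\partial_ag-P_a\,\partial_1g=0,\qquad a=2,\dots,m .
\end{equation}
The matching condition on $C$ is equivalent to
\[
\frac d{dx}\,g(\varphi(x))=\bigl(x\,\Id+t_0A(\varphi(x))\bigr)\varphi'(x),
\]
because an element of $\cA$ is determined by its value on a cyclic vector. This prescribes $g|_C$ up to an additive constant.

Since the $P_a$ commute, $[D_a,D_b]=Q_{ab}\,\partial_1$, where
\begin{align*}
Q_{ab}&=\partial_bP_a-\partial_aP_b+P_a(\partial_1P_b)-P_b(\partial_1P_a)\\
&=\partial_bP_a-\partial_aP_b+(\partial_1P_b)P_a-(\partial_1P_a)P_b .
\end{align*}
Let $\omega$ be the row vector of the differential of a density on $\Sigma$. Its Hessian is balanced, so $\partial_a\omega=(\partial_1\omega)P_a$. Cross-differentiation gives $(\partial_1\omega)Q_{ab}=0$. By Theorem \ref{thm:CK} and Lemma \ref{lem:bal}, applied on $\Sigma$, the value of $\partial_1\omega$ at any given point is arbitrary. Hence $Q_{ab}=0$, and the $D_a$ commute.

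Now use the Cauchy--Kowalevski theorem to solve $D_bg=0$ on $\{s^{b+1}=\dots=s^m=0\}$, successively for $b=2,\dots,m$, taking the previous solution as the datum on $s^b=0$. For $a<b$, the function $D_ag$ is killed by $D_b$ and vanishes on $s^b=0$, so it is zero. Thus \eqref{Da} has a unique solution with the given values on $C$. This gives the existence and uniqueness of $K$.

\smallskip
\emph{Part 4: the implicit formula.}
Regard $v=\varphi'(x_0)$ as a constant vector. It is cyclic near $p$, so \eqref{hod} is equivalent to the $m$ equations
\[
\Phi(u,x,t):=\bigl(K(u)-x\,\Id-tA(u)\bigr)v=0 .
\]
Let $Z$ be the Hessian of $g-tf$ with respect to $w$. It is a symmetric vector-valued form. Differentiating the matching condition gives $Z(v,\cdot)=\Id$ at $(p,t_0)$. Hence the Jacobian of $\Phi$ with respect to $u$, which is $Z(\cdot,v)$, is the identity there. By the implicit function theorem, \eqref{hod} defines a unique germ $u(x,t)$ with $u(x_0,t_0)=p$, and $u(x,t_0)=\varphi(x)$.

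Differentiating \eqref{hod} gives $Z(u_x,\cdot)=\Id$ and $Z(u_t,\cdot)=A$. Therefore
\[
u_t=Z(u_x,u_t)=Z(u_t,u_x)=Au_x .
\]
By Cauchy--Kowalevski uniqueness, this is the only analytic solution with the given initial datum.
\end{proof}

\begin{example}\label{ex:diag}
Consider the diagonal F-system
\[
u^1_t=0,\qquad u^2_t=0,\qquad u^3_t=u^3_x/u^1,\qquad u^4_t=u^4_x/u^2,
\]
where $u^1,u^2$ are distinct and non-zero. Here $(m_1,m_2)=(3,1)$. The system has the densities $F(u^1,u^2)+u^1G(u^3)+u^2H(u^4)$, so it is integrable by Theorem \ref{thm:F}(i).

Let $K=\operatorname{diag}(k,k,k_3,k_4)\in\cA$ satisfy $d_\nabla K=0$ on $M$. Then $K^*dh$ is closed for every density $h$. Taking $h=u^1$ and $h=u^2$ shows that $k$ is constant. So the equation $K=x\,\Id+tA$ on $M$ defines no solution at all. On the other hand, if the initial curve satisfies $u^2=\psi(u^1)$, we may take $h=(u^2-\psi(u^1))^2$ in Theorem \ref{thm:hod}. On $\Sigma=\{u^2=\psi(u^1)\}$ the system is strictly hyperbolic and semi-Hamiltonian.
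\end{example}

\section{Non-cyclic F-systems}

\subsection{Tame Segre characteristics}

\begin{lemma}\label{lem:tame}
Under the hypotheses of Theorem \ref{thm:F}{\rm(i)}, if an adapted connection exists, then $A$ has polynomial torsion.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:exact} and \ref{lem:bundle}(iii), it suffices to show that $N$ has the form $\hat\alpha$ at each algebraically generic point. We may complexify the tangent spaces.

If the minimal polynomial has degree at most two, then locally $A^2=a_1A+a_0\Id$ for some functions $a_0,a_1$. By \eqref{NB}, $N=-da_1\wedge A-da_0\wedge\Id$.

Suppose now that (T1) holds. Let $\ell$ be an eigenvalue, $L$ its generalised eigenspace, $L'$ the sum of the other generalised eigenspaces, and $\Pi\in\mathbb C[A]$ the projector onto $L$. It is enough to treat $T=\Pi N$. This form takes values in $L$ and satisfies
\begin{equation}\label{haan}
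(\lambda-\mu)(\lambda-\nu)T=0 .
\end{equation}
On $L$-valued maps, $\lambda-\mu$ is invertible when the first argument is restricted to $L'$. The same holds for $\lambda-\nu$ and the second argument. So every $L$-valued solution of \eqref{haan} satisfies
\begin{equation}\label{haan2}
T(L',L')=0,\qquad T(U,AV)=A\,T(U,V)\quad\text{for }U\in L' .
\end{equation}

\emph{A single block.} Let $v$ be a cyclic vector of $L$. Define $\alpha(U)\in\mathbb C[A]\Pi$ by $\alpha(U)v=T(U,v)$. The form $\hat\alpha$ is an $L$-valued solution of \eqref{haan}. After subtracting it, we may assume that $T(\cdot,v)=0$. Then \eqref{haan2} gives $T(L',\cdot)=0$. Also, \eqref{haan} reads
\[
T(AU,AV)=A\,T(AU,V)+A\,T(U,AV)-A^2T(U,V),
\]
which gives $T(A^iv,A^jv)=0$ by induction on $i+j$. So $T=0$.

\emph{Blocks of size one.} Differentiate $(A-\ell)\Pi=0$ and apply $\Pi$. This gives
\begin{equation}\label{boil}
\Pi B(U,V)=d\ell(U)V\qquad\text{for }V\in L .
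\end{equation}
By \eqref{NB}, $T(U,V)=\alpha(U)V$ for $V\in L$, where $\alpha=(A-\ell)^*d\ell$. The one-form $\alpha$ vanishes on $L$. Together with $T(L',L')=0$, this shows that $T=\alpha\wedge\Pi$.
\end{proof}

When $\dim L\ge2$, equation \eqref{boil} and the symmetry of $B$ give $d\ell|_L=0$. Thus the existence of an adapted connection includes Boillat's condition that a multiple semisimple eigenvalue be linearly degenerate \cite{Bo}.

\begin{proof}[Proof of Theorem \ref{thm:F}{\rm(i)}]
A conservative system has a flat adapted connection. Conversely, if an adapted connection satisfies \eqref{curv}, the system is integrable by Lemma \ref{lem:tame}, and conservative by Theorem \ref{thm:main}.
\end{proof}

For an F-system, one may also require $\nabla e=0$ in Theorem \ref{thm:F}(i). Indeed, $e$ is non-characteristic, since $Ke=0$ implies $K=0$ for $K\in\cA$. Taking $v_1=e$ in Lemma \ref{lem:bal}, we find a balanced $S$ with $S(e,\cdot)=-\nabla e$. The connection $\nabla+S$ still satisfies \eqref{curv}, by Proposition \ref{prop:curv}.

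\subsection{Wild Segre characteristics}
We write $\xi\odot\eta=\xi\otimes\eta+\eta\otimes\xi$, and use the rule $(\xi\otimes\eta)\wedge T=\xi\wedge T^*\eta$. In this subsection and the next, coordinates carry lower indices.

\begin{proof}[Proof of Theorem \ref{thm:F}{\rm(ii)}]
\emph{Part 1: a family of F-systems.}
To an eigenvalue with block sizes $k_1\ge\dots\ge k_s$, attach the algebra
\[
\K[\varepsilon_1,\dots,\varepsilon_s]\big/\bigl(\varepsilon_1^{k_1},\ \varepsilon_1^{k_i}\varepsilon_i,\ \varepsilon_i\varepsilon_j\ :\ i,j\ge2\bigr).
\]
In the monomial basis, multiplication by $\varepsilon_1$ has Jordan blocks of sizes $k_1,\dots,k_s$. Let $M$ be the direct sum of these algebras, with the coordinates dual to the monomial bases. Its structure constants are constant, so it is an F-manifold. Assign distinct real values to the eigenvalues. Let $X_0$ be the constant vector field whose component in each summand is the assigned value plus $\varepsilon_1$. Then $J=X_0\circ$ has the prescribed Segre characteristic.

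Since (T1) fails, some eigenvalue has at least two blocks, the largest of size $k\ge2$. Assign to it the value $0$. Let $u_1,\dots,u_k$ and $w_1,\dots,w_l$, with $l\le k$, be the coordinates of its first two blocks. Thus $J^*du_i=du_{i-1}$ and $J^*dw_i=dw_{i-1}$, where terms with index at most $0$ are zero. Write $w=w_l$, and define a coordinate $y$ as follows.
\begin{itemize}
\item If $k\ge3$, put $y=u_2$.
\item If $k=2$, there is another eigenvalue, since (T2) fails. Assign to it the value $1$, and let $y$ be the coordinate dual to the unit of its summand. Then $J^*dy=dy$.
\end{itemize}

For a function $\chi$, take $X=X_0+\chi\,\partial_w$. All the $\varepsilon_i$ annihilate $\partial_w$, so
\[
A=X\circ=J+\chi\,du_1\otimes\partial_w .
\]
Put $\eta_i=dw_i$ for $i<l$, and $\eta_l=dw-\chi\,du_2$. Then $A^*\eta_i=\eta_{i-1}$, so $A$ is conjugate to $J$ at every point. The form
\[
G=\sum_{i=1}^l\eta_i\otimes\eta_{l+1-i}
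\]
is balanced. All coordinates other than $w$ are densities. Applying \eqref{Ndh} to the coordinates gives $N=(A^*d\chi\wedge du_1)\otimes\partial_w$. For each choice of $\chi$ below, this takes the form
\begin{equation}\label{Nex}
N=\psi\,\Theta\otimes\partial_w,\qquad\Theta=dy\wedge du_1,\qquad\text{so that}\quad G\wedge N=\psi\,\eta_1\wedge\Theta .
\end{equation}
We work near the point $p$ where $u_2=1$ and the other coordinates vanish.

\smallskip
\emph{Part 2: the connection of the first system.}
Choose $\chi$ as in the table. In each case $\psi(p)=1$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
\text{case}&\text{block sizes}&\chi&\psi\\\hline
1&k\ge3&u_3(1+u_2w_1)&1+u_2w_1\\
2&k=l=2&y+y^2w_1&1+2yw_1\\
3&k=2,\ l=1&yw_1+u_2^{-2}\exp(yu_2)&w_1+u_2^{-1}\exp(yu_2)
\end{array}
\]
Define a torsionless connection by $\nabla dw=S$, with $S$ symmetric, and by declaring the differentials of the other coordinates parallel. By \eqref{basic}, the equations $d_\nabla A=0$ and $d_\nabla N=0$ become
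\begin{equation}\label{Seq}
S\wedge A=d\chi\wedge du_1,\qquad S\wedge N=d\psi\wedge\Theta .
\end{equation}

In case 1, put $z=u_3$ and $S'=du_3\odot du_2$. In cases 2 and 3, put $z=y$ and $S'=(dy-du_1)\otimes(dy-du_1)$. In all cases $S'\wedge A=dz\wedge du_1$. Let $\delta=1$ if $l=1$, and $\delta=0$ otherwise. Since $dw_1=\eta_1+\delta\chi\,du_2$, we can write
\[
d\chi=a\,du_2+\chi_{w_1}\eta_1+\psi\,dz
\]
for some function $a$. Take
\[
S=a\,du_2\otimes du_2+\chi_{w_1}\,\eta_1\odot du_2+\psi S'+\frac{\psi_{w_1}}\psi\,G .
\]
The first equation in \eqref{Seq} holds term by term. For the second, we compute
\[
d\psi\wedge\Theta-S\wedge N=\bigl(\psi_{u_2}+\delta(\chi\psi_{w_1}-\psi\chi_{w_1})\bigr)\,du_2\wedge\Theta .
\]
In case 1, $du_2\wedge\Theta=0$. In case 2, $\psi_{u_2}=\delta=0$. In case 3,
\[
\psi_{u_2}=(yu_2^{-1}-u_2^{-2})\exp(yu_2)=\psi\chi_{w_1}-\chi\psi_{w_1}.
\]
So \eqref{Seq} holds, and $\nabla$ satisfies \eqref{curv} by Proposition \ref{prop:curv}. Also $S(e,\cdot)=0$, so $\nabla e=0$.

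\smallskip
\emph{Part 3: the first system is not conservative.}
Let $h$ be a density near $p$, and put $\rho=\partial_wh$. We show that $\rho(p)=0$. The form $N^*dh=\rho\psi\,\Theta$ is closed, so $F=\rho\psi$ depends only on $u_1$ and $y$. The form $A^*dh$ is closed and vanishes on $\partial_w$, so its Lie derivative along $\partial_w$ is zero:
\[
A^*d\rho+\rho\chi_w\,du_1=0 .
\]
Suppose that $\rho(p)\ne0$. Substituting $\rho=F/\psi$ gives
\[
\frac{A^*d\psi}\psi-\chi_w\,du_1=\frac{F_y}F\,A^*dy .
\]
The coefficients on the right do not depend on $w_1$. In case 1, the left side is $(w_1/\psi)\,du_1$, both for $l=1$ and for $l>1$. In cases 2 and 3, its $dy$-coefficient is $2w_1/\psi$ and $\exp(yu_2)/\psi$, respectively. Each of these depends on $w_1$, a contradiction. So the differentials of densities do not span $T_p^*M$.

\smallskip
\emph{Part 4: the second system.}
If $k\ge3$, take $\chi=u_3$; then $w-u_2u_3$ is a density. If $k=2$, take $\chi=y$; then $w+yu_1$ is a density. In both cases the system is conservative, and \eqref{Nex} holds with $\psi=1$. Since $G\wedge N\ne0$, the torsion is not polynomial, and the system is not integrable.

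The vector $e$ is non-characteristic. An invariant $m$-dimensional submanifold tangent to $e$ at $p$ would have tangent space $\K[A]e$ there, and this space would be closed under $N$. It contains the units of all summands of the algebra. So it contains $\partial_{u_1}$ and $A\partial_{u_1}$, and also $\partial_y$ when $k=2$. By \eqref{Nex}, it would then contain $\partial_w$. But $\eta_l$ vanishes on $\K[A]e$, while $\eta_l(\partial_w)=1$. Hence no curve tangent to $e$ at $p$ lies in such a submanifold.
\end{proof}

\subsection{Points where the centraliser jumps}

\begin{example}\label{ex:sing}
Give $\K^7$ the coordinates $(u,s,a_1,a_2,y_1,y_2,w)$ and the commutative product with unit $\partial_u$ whose only other non-zero products are $\partial_{a_i}\circ\partial_{y_i}=\partial_w$, $i=1,2$. This is an F-manifold. Put
\[
\beta=\beta_1\,da_1+\beta_2\,da_2=a_1^3\,da_1+(a_2^3+a_1^6)\,da_2,\qquad X=\partial_s+\beta_1\partial_{y_1}+\beta_2\partial_{y_2}.
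\]
Then $A^*ds=du$, $A^*dy_i=\beta_i\,du$ and $A^*dw=\beta$, while $A^*$ kills $du$, $da_1$ and $da_2$. In particular $A^2=0$, so the Segre characteristic is tame everywhere.

We have $d\beta=\gamma\wedge\beta$ with $\gamma=-6a_1^2\,da_2$. Set $\nabla dy_i=d\beta_i\odot ds$ and $\nabla dw=\gamma\odot dw$, and let the other coordinate differentials be parallel. This connection is adapted, by \eqref{basic}. Since $N=-d_\nabla(A^2)=0$, the system is integrable in the sense of Definition \ref{def:int}.

However, it is not conservative near the origin, where the rank of $A$ drops. Let $h$ be a density, and restrict $A^*dh$ to the $(a_1,a_2)$-plane. We find that $\rho\beta$ is closed, where $\rho$ is the restriction of $\partial_wh$:
\[
(a_2^3+a_1^6)\,\rho_{a_1}-a_1^3\,\rho_{a_2}+6a_1^5\rho=0 .
\]
Let $\kappa$ be the Taylor coefficient of $a_1^2a_2$ in $\rho$. The coefficient of $a_1a_2^4$ in this equation gives $\kappa=0$, and that of $a_1^5$ gives $\kappa=6\rho(0)$. So $\partial_wh(0)=0$ for every density $h$.
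\end{example}

\section{Conclusions}
The equivalence between conservativity and integrability does not depend on a cyclic vector. Wherever the centraliser of $A$ has constant dimension, it holds for all analytic systems with polynomial torsion, and polynomial torsion is necessary for a maximal family of conservation laws. These conservation laws cut out invariant submanifolds on which the cyclic hodograph method applies. The Hertling--Manin condition, or the vanishing of the Haantjes tensor, can replace the torsion condition exactly for the tame Segre characteristics.

Two limitations remain. The existence statements are analytic. Also, our conditions are sufficient for a reduction to linear equations, but we do not claim that they cover every system that can be solved explicitly. For instance, $u_t=\ell(u)u_x$ with $n\ge2$ and non-constant $\ell$ is solved by characteristics, although it has no adapted connection.

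\end{document}
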